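\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nc}{\newcommand}
\nc{\DS}{\operatorname{DS}}
\nc{\supp}{\operatorname{supp}}
\nc{\rank}{\operatorname{rank}}
\nc{\atyp}{\operatorname{atyp}}
\nc{\Core}{\operatorname{Core}}
\nc{\depth}{\operatorname{depth}}
\nc{\defect}{\operatorname{defect}}
\nc{\ch}{\operatorname{ch}}
\nc{\ad}{\operatorname{ad}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}
\nc{\fn}{\mathfrak n}
\nc{\fm}{\mathfrak m}
\nc{\fl}{\mathfrak l}
\nc{\fp}{\mathfrak p}
\nc{\fgl}{\mathfrak{gl}}
\nc{\fsl}{\mathfrak{sl}}
\nc{\fpsl}{\mathfrak{psl}}
\nc{\osp}{\mathfrak{osp}}
\nc{\hg}{\hat{\mathfrak g}}
\nc{\CO}{\mathcal O}
\nc{\cF}{\mathcal F}
\nc{\cH}{\mathcal H}
\nc{\cU}{\mathcal U}
\nc{\ZZ}{\mathbb Z}
\nc{\NN}{\mathbb N}
\nc{\CC}{\mathbb C}
\nc{\ol}{\overline}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
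\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}{{\bf Corollary.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title{Blocks of affine superalgebras under DS-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a symmetrizable affine Lie superalgebra. Gorelik proved that the
Duflo--Serganova functor $\DS_x$ preserves the core of a block of the category
$\CO$ and lowers its atypicality by the rank of $x$, provided that $x$ is
supported on simple roots. We remove this assumption. Moreover, we determine
exactly which simple modules occur in the image of a block. This is done at all
levels and for all odd $x$ with $[x,x]=0$, apart from certain elements of maximal
rank in the three series built on $\fpsl(p|p)$. Outside these series we deduce
that the depth of a block equals its atypicality.
\end{abstract}

\maketitle

\section{Introduction}

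\subsection{}
For a complex Lie superalgebra $\fg$, let $X(\fg)$ be the cone of odd elements
satisfying $[x,x]=0$. Each $x\in X(\fg)$ acts on a $\fg$-module $N$ as a
differential, and the cohomology $\DS_x(N)$ is a module over
$\fg_x:=\DS_x(\fg)$. This is the functor of Duflo and Serganova
\cite{DS},\cite{GHSS}. For a finite-dimensional Kac--Moody superalgebra, its
effect on blocks is controlled by central characters.

Now let $\fg$ be a symmetrizable affine superalgebra or $\fgl(m|n)^{(1)}$. Here
central characters are not available. Gorelik and Serganova studied $\DS_x$ on
integrable $\fsl(1|n)^{(1)}$-modules and on vacuum modules in
\cite{GS1},\cite{GS2}. In~\cite{G} Gorelik attached two invariants to each block
of $\CO(\fg)$: the atypicality and, in the non-exceptional cases, the core.
Theorem~9.1 of~\cite{G} states that $\DS_x$ lowers the atypicality by $\rank x$
and preserves the core, {\em if the support of $x$ consists of simple roots and
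their negatives}.

This assumption leaves only finitely many supports. It cannot be removed by
conjugating $x$, because the Weyl group does not preserve $\CO(\fg)$. The
extension to the other elements of the set $X_{iso}$ is left open
in~\cite{G}, 4.4.1. For $x\notin X_{iso}$ the algebra $\fg_x$ need not even be
Kac--Moody (\cite{G}, 7.2).

In this paper we treat all $x\in X(\fg)$, and we replace the two invariants by
an exact answer. Let $\hg$ be the completion of $\fg$ obtained by passing from
Laurent polynomials to Laurent series. An {\em iso-set} is a set of mutually
orthogonal isotropic roots (see~\ref{isosets}). We prove the following.

\begin{enumerate}
\item[(A)] Each $x\in X(\hg)$ is conjugate to an element whose support is an
iso-set $S$, by a group which acts on all modules in $\CO(\fg)$. In particular,
$\DS_x(\hg)$ is always the completion of an affine superalgebra. The only
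exceptions are some elements of maximal rank in $A(n|n)^{(1)}$,
$A(2n-1|2n-1)^{(2)}$ and $A(2n|2n)^{(4)}$; we call them {\em degenerate}
(Theorem~\ref{normal}).

\item[(B)] Let $\supp x=S$ be any iso-set, and let $C\subset\fh^*$ be the set of
$\lambda$ such that $L(\lambda-\rho)$ lies in a given block. Then the simple
subquotients of the modules $\DS_x(L(\lambda-\rho))$, $\lambda\in C$, are
{\em precisely}
$$L_{\fg_x}(\ol{\mu}-\rho_x),\qquad \mu\in C,\quad (\mu|S)=0.$$
Here $\ol\mu$ is the restriction of $\mu$ to the Cartan subalgebra of $\fg_x$,
and $\rho_x$ is an explicit Weyl vector. Moreover, $\DS_x(N)$ has
finite-dimensional weight spaces for each $N\in\CO(\fg)$ (Theorem~\ref{main}).

\item[(C)] Theorem~9.1 of~\cite{G} holds without any assumption on $x$
(Corollary~\ref{cores} and Proposition~\ref{degenerate}). Outside the three
series named in (A), the depth of each block equals its atypicality
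(Corollary~\ref{depth}).
\end{enumerate}

These results include the critical level, the twisted algebras and the
exceptional algebras. The formula for the depth is given in~\cite{G} for
finite-dimensional Kac--Moody superalgebras and for $\mathfrak q_n$. It is also
asked there whether $\DS_x(\CO(\fg))\subset\CO(\fg_x)$; in the affine case the
answer is negative, see~\ref{example}.

For degenerate $x$ we prove less than (B): we only show that $\DS_x$ kills every
block of non-maximal atypicality. This is all that Theorem~9.1 of~\cite{G} says
in that situation. We do not use or prove the conjecture on Laplace operators
stated in~\cite{G}, 4.4.1.

\subsection{Content of the paper}
Section~\ref{prelim} collects the notation and the known facts that we need.

In Section~\ref{sectnormal} we prove (A) by eliminating lowest terms. In the
finite-dimensional case, Borel orbits on $X(\fg)$ were classified by Coulembier
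and Serganova~\cite{CS}. A similar elimination is used in~\cite{GMP} for Borel
orbits in abelian subalgebras.

In Section~\ref{sectwall} we keep $x$ fixed and move the Borel subalgebra. The
tool is localization at a root vector, that is, Arkhipov's twisting functor
\cite{Ar}; see~\cite{CM},\cite{GS3} for superalgebras. The key observation is
Lemma~\ref{vanishing}: if an even root $\alpha$ is not orthogonal to $S$, then
$\DS_x$ kills the modules on which a suitable one of the spaces
$\fg_{\pm\alpha}$ acts invertibly.

In Section~\ref{sectadapted} we prove (B) for a Borel subalgebra in which the
roots of $S$ are simple up to sign. We combine the compatibility of $\DS_x$ with
induction, taken from~\cite{G}, with truncated projective modules~\cite{RW}.

In Section~\ref{sectmain} we deduce (B) and (C).

\subsection{Index of notation}
The ground field is $\CC$, and $0\in\NN$. We do not distinguish between a module
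and its parity shift.

\begin{center}
\begin{tabular}{ll}
$Q,\ K,\ \ell,\ \tau$, special algebras & \ref{notation}\\
iso-set, $S^{\perp},\ \Delta_S,\ X_{iso}$ & \ref{isosets}\\
$\cH$, alcove, $\rho_A$, degree, $\hg$ & \ref{alcoves}\\
$\CO^{inf},\ \CO,\ \CO_A,\ M_A(\lambda),\ L_A(\lambda),\ \sim$ & \ref{categories}\\
$\rank x$, degenerate elements & \ref{rank}\\
$\preceq,\ \cF_A(C)$ & \ref{bounded}\\
$U_S$, adapted alcove, $\ol\mu,\ \rho_x$ & \ref{adapted}
\end{tabular}
\end{center}

\section{Preliminaries}\label{prelim}
From now on $\fg$ is an indecomposable symmetrizable affine Kac--Moody
superalgebra having an isotropic root, or $\fgl(m|n)^{(1)}$ with $m,n\geq1$.

\subsection{Notation}\label{notation}
Let $\fh$ be the Cartan subalgebra, $\Delta$ the set of roots and $Q:=\ZZ\Delta$.
We fix a base $\Sigma$, with positive roots $\Delta^+$, the corresponding
subalgebra $\fn$ and a Weyl vector $\rho$. The parity of a root $\gamma$ is
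$p(\gamma)$. The invariant form $(-|-)$ identifies $\gamma\in\fh^*$ with
$h_\gamma\in\fh$. Let $\delta$ be the minimal imaginary root and $K:=h_\delta$.
The algebra $\fg$ has an anti-automorphism $\tau$ which is the identity on
$\fh$.

We recall the root systems from~\cite{vdL}. The set $\Delta$ is finite modulo
$\ZZ\delta$. The roots outside $\ZZ\delta$ are called real; their root spaces are
one-dimensional. An odd real root is isotropic if and only if its root vector has
zero square.

The algebras $D(2|1;a)^{(1)}$, $G(3)^{(1)}$, $F(4)^{(1)}$ are called exceptional.
In the other cases the roots are written in {\em coordinates}
$\varepsilon_i,\delta_j$. In untwisted type $A$ the real roots are
$\xi-\eta+\ZZ\delta$, where $\xi\neq\eta$ are coordinates. In the remaining types
the real roots are $\pm\xi\pm\eta+\ell\ZZ\delta$ together with some roots of the
form $\pm\xi+j\delta$ and $\pm2\xi+j\delta$. Here $\ell=2$ for
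$A(2m|2n)^{(4)}$ and $D(m|n)^{(2)}$, and we put $\ell=1$ for all other $\fg$.
The isotropic roots are those involving one $\varepsilon_i$ and one $\delta_j$.
Odd imaginary roots exist only for $A(2m|2n)^{(4)}$. They are the odd multiples
of $\delta$, and they have multiplicity one.

We call $\fg$ {\em special} if it is built on $\fpsl(p|p)$, that is, if it is
$A(n|n)^{(1)}$, $A(2n-1|2n-1)^{(2)}$ or $A(2n|2n)^{(4)}$. Note that
$\fgl(n|n)^{(1)}$ is not special.

\subsection{Iso-sets}\label{isosets}
An {\em iso-set} is a set $S=\{\beta_1,\dots,\beta_r\}$ of mutually orthogonal
isotropic real roots with $\beta_i\pm\beta_j\notin\ZZ\delta$ for $i\neq j$. The
maximal value of $r$ is $\defect\fg$. The support $\supp x$ of an element $x$ is
the set of weights of its non-zero components. By $X_{iso}$ we mean the set of
elements which an inner automorphism maps to an odd element supported on an
iso-set (cf.~\cite{G}, 4.7.2). We put
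$$S^\perp:=\{\mu\in\fh^*\mid(\mu|S)=0\},\qquad
\Delta_S:=(\Delta\cap S^\perp)\setminus\bigl(\ZZ\delta\cup(\pm S+\ZZ\delta)\bigr).$$
We will use three properties.

\begin{enumerate}
\item[(I1)] The set $S$ is linearly independent modulo the span of
$\Delta_S\cup\{\delta\}$.
\item[(I2)] Let $\beta$ be an isotropic real root and let $\gamma$ be a root
orthogonal to $\beta$. Then $[\fg_\beta,\fg_\gamma]=0$, unless
$\gamma\in-\beta+\ZZ\delta$ or $\gamma$ is an even imaginary root.
\item[(I3)] Assume that $\fg$ is not special or that $r<\defect\fg$. Fix
$j\in\ell\ZZ$. Modulo $\CC K$, the spaces
$[\fg_{\beta_i+s\delta},\fg_{-\beta_i+(j-s)\delta}]$, $s\in\ell\ZZ$, are all equal
to one line $H_i(j)$. If $j\delta/2$ is an odd root, then
$H_0(j):=[\fg_{j\delta/2},\fg_{j\delta/2}]$ is also a line. For fixed $j$ these
lines are linearly independent.
\end{enumerate}

Indeed, for exceptional $\fg$ one has $r\leq1$, and for $r=1$ the set $\Delta_S$
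is empty or consists of the real roots of $A_1^{(1)}$ or $A_2^{(1)}$. All three
properties are then immediate. In the other cases the roots $\beta_i$ involve
disjoint pairs of coordinates, and $\Delta_S$ consists of the real roots
involving none of these coordinates. This gives (I1) and (I2).

In the natural representation, the lines in (I3) are spanned by $t^j$ times
diagonal matrices with disjoint supports. These supports are the weight spaces
involved in $\beta_i$ and, for $H_0(j)$, the zero weight space. For special $\fg$
one works modulo the identity matrix, and the supports exhaust the representation
only if $r=\defect\fg$. This gives (I3).

\subsection{Alcoves}\label{alcoves}
Let
$$\cH:=\{h\in\fh\mid \gamma(h)\in\mathbb R\text{ for all }\gamma\in\Delta,\ \ \delta(h)=1\}.$$
The real roots define a locally finite family of hyperplanes in $\cH$. The
components of the complement are called {\em alcoves}. An alcove $A$ defines a
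set of positive roots $\Delta_A^+$ and a base, whose elements correspond to the
walls of $A$. Adjacent alcoves are related by an even or an odd reflection,
see~\cite{S}. We denote by $A_0$ the alcove of $\Sigma$. The weight
\begin{equation}\label{rhoA}
\rho_A:=\rho-\sum_{\gamma\in\Delta^+\setminus\Delta^+_A}(-1)^{p(\gamma)}\gamma
\end{equation}
is a Weyl vector for $A$: one has $2(\rho_A|\alpha)=(\alpha|\alpha)$ for every
simple root $\alpha$ of $A$.

For $h\in\cH$, the {\em $h$-degree} of a weight $\mu$ is
$\operatorname{Re}\mu(h)$. Only finitely many roots have $h$-degree in a given
bounded interval. The completion
$$\hg:=\bigoplus_{\gamma\in\Delta^+}\fg_{-\gamma}\ \oplus\ \fh\ \oplus\prod_{\gamma\in\Delta^+}\fg_\gamma$$
acts on every weight module whose $h$-degrees are bounded above.

\subsection{Categories}\label{categories}
Let $\CO^{inf}(\fg)$ be the category of weight modules on which $\fn$ acts
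locally finitely, and let $\CO(\fg)$ be the subcategory of finitely generated
modules. Each module in $\CO(\fg)$ has a finite filtration by highest weight
modules. The algebra $\hg$ acts on all modules in $\CO^{inf}(\fg)$.

For an alcove $A$, let $M_A(\lambda)$ be the Verma module of highest weight
$\lambda-\rho_A$ and $L_A(\lambda)$ its simple quotient. {\em Note the shift}:
$L_{A_0}(\lambda)=L(\lambda-\rho)$. Let $\sim_A$ be the equivalence relation on
$\fh^*$ generated by the pairs $(\lambda,\mu)$ such that $L_A(\mu)$ is a
subquotient of $M_A(\lambda)$. The classes of $\sim\,:=\,\sim_{A_0}$ label the
blocks of $\CO(\fg)$. They are described explicitly in \cite{KK},\cite{G},\cite{G2}.
Each class lies in a coset of $Q$.

Let $\CO_A$ be the category of weight modules with finite-dimensional weight
spaces whose weights lie in finitely many sets $\mu-\NN\Delta_A^+$. We use the
following results of~\cite{DGK}, Sections 3 and 4. Their proofs need only the
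triangular decomposition and $\tau$.
\begin{itemize}
\item Given $N\in\CO_A$ and a finite set $F$ of simple modules, $N$ has a finite
filtration in which each factor is simple or has no subquotient in $F$. The
resulting multiplicities $[N:L]$ are determined by
$\ch N=\sum_L[N:L]\ch L$.
\item One has $N=\bigoplus_C N^C$, where $C$ runs over the classes of $\sim_A$
and the simple subquotients of $N^C$ are of the form $L_A(\lambda)$ with
$\lambda\in C$.
\end{itemize}
For a module $N$ with finite-dimensional weight spaces, $\tau$ makes
$N^\vee:=\bigoplus_\mu N_\mu^*$ a module with the same character. The functor
$N\mapsto N^\vee$ is an exact duality.

\subsection{The functor $\DS_x$}\label{DSfacts}
The functor $\DS_x$ commutes with tensor products and direct limits, and the
elements $[x,a]$ act by zero on $\DS_x(N)$. By Hinich's Lemma (see~\cite{GHSS}), a
short exact sequence $0\to N_1\to N\to N_2\to0$ gives an exact sequence
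$$0\to Y\to\DS_x(N_1)\to\DS_x(N)\to\DS_x(N_2)\to\Pi(Y)\to0.$$
For an $\ad x$-stable subalgebra $\fm$, the natural map
$\cU(\DS_x(\fm))\to\DS_x(\cU(\fm))$ is bijective (\cite{G}, 7.3.1).

\section{A normal form for the elements of $X(\hg)$}\label{sectnormal}
In this section we reduce the study of $\DS_x$ to the case when $\supp x$ is an
iso-set.

\subsection{}
Let $\hat N$ be the exponential of the even part of
$\prod_{\gamma\in\Delta^+}\fg_\gamma$. This group acts compatibly on $\hg$ and on
each $N\in\CO^{inf}(\fg)$. Thus $g\in\hat N$ gives compatible isomorphisms
$\DS_x(\hg)\cong\DS_{gx}(\hg)$ and $\DS_x(N)\cong\DS_{gx}(N)$.

Fix $h\in A_0$ whose values on $\Sigma$ are linearly independent over
$\mathbb Q$. We order $Q$ by the $h$-degree. Every non-zero element of $\hg$ then
has a lowest term.

\subsection{}\label{normal}
\begin{thm}
Let $x\in X(\hg)$. There is an iso-set $S=\{\beta_1<\dots<\beta_r\}$ such that
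one of the following holds.
\begin{enumerate}
\item[(i)] The element $x$ is $\hat N$-conjugate to an element with support $S$.
\item[(ii)] The algebra $\fg$ is special, $r=\defect\fg$, and $x$ is
$\hat N$-conjugate to $x_1+\dots+x_r+x'$. Here $\supp x_i$ lies in
$\pm\beta_i+\ZZ\delta$ and has lowest element $\beta_i$, and $\supp x'$ consists
of imaginary roots higher than $\beta_r$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that for some iso-set $S=\{\beta_1<\dots<\beta_r\}$ we have
$$x=x_1+\dots+x_r+x',$$
where the $x_i$ are as in (ii), $\supp x'\subset\Delta_S\cup\ZZ\delta$, and all
terms of $x'$ are higher than the roots of $S$. This holds for $S=\emptyset$. By
(I2) the summands supercommute, so
\begin{equation}\label{square}
[x',x']=-\sum_i[x_i,x_i],
\end{equation}
and this element is supported on $\ZZ\delta$.

Assume that $x'\neq0$ and that its lowest term $x_\beta$ has a real weight
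$\beta$. Then $[x_\beta,x_\beta]=0$, so $\beta$ is isotropic. Choose
$y\in\fg_{-\beta}$ with $[x_\beta,y]=h_\beta$. Let $x_\gamma$ be the lowest term
of $x'$ with $(\gamma|\beta)\neq0$, if there is one. If two roots of $\supp x'$
add up to $\beta+\gamma$, then one of them is not orthogonal to $\beta$, so by
minimality they are $\gamma$ and $\beta$. Since $\beta+\gamma\notin\ZZ\delta$, we
get $[x_\beta,x_\gamma]=0$. Therefore
$$x_\gamma=[x_\beta,u],\quad\text{where}\quad
u:=(\gamma|\beta)^{-1}[y,x_\gamma]\in\fg_{\gamma-\beta}.$$
The root $\gamma-\beta$ is even and positive, and it lies in $\Delta_S$. By (I2),
$\exp u$ fixes every $x_i$. It replaces $x'$ by $x'-x_\gamma$ plus terms higher
than $\gamma$. By (I1) the support of the new $x'$ still lies in
$\Delta_S\cup\ZZ\delta$.

We repeat this step. The product of the exponentials converges in $\hat N$, and
in the limit $\supp x'$ is orthogonal to $\beta$. Let $x_{r+1}$ be the part of
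$x'$ supported on $\pm\beta+\ZZ\delta$. We obtain a decomposition of the above
form for the iso-set $S\cup\{\beta\}$.

After at most $\defect\fg$ such enlargements, either $x'=0$ or the lowest term of
$x'$ has an imaginary weight $j\delta$. If $\fg$ is special and $r=\defect\fg$,
then $\Delta_S=\emptyset$ and we have (ii).

Otherwise (I3) applies. If $x'\neq0$, the component of weight $2j\delta$
in~(\ref{square}) gives a non-zero element of $H_0(2j)$ lying in
$\sum_{i\geq1}H_i(2j)$. This is impossible, so $x'=0$. By (I3) again,
$[x_i,x_i]\in\CC K$ for each $i$. If $x_i$ had terms of weights in
$-\beta_i+\ZZ\delta$, then the bracket of the lowest of them with the term of
weight $\beta_i$ would contradict this. Hence
$\supp x_i\subset\beta_i+\ell\NN\delta$.

Finally, fix $i$ and a positive $j\in\ell\ZZ$. By (I3) there is an even element
$u\in\fg_{j\delta}$ orthogonal to $H_s(-j)$ for $s\neq i$ but not to $H_i(-j)$.
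By the invariance of the form, $u$ commutes with $x_s$ for $s\neq i$, and
$[u,\fg_{\beta_i}]=\fg_{\beta_i+j\delta}$. Conjugating by the exponentials of
such elements, for $j=\ell,2\ell,\dots$, we remove all terms of each $x_i$ except
the lowest one. This gives (i).
\end{proof}

\subsection{Rank}\label{rank}
We set $\rank x:=r$, and we call $x$ {\em degenerate} if it is not
$\hat N$-conjugate to an element supported on an iso-set.

The number $r$ depends only on $x$. This is clear for exceptional $\fg$. In the
other cases $x$ gives a matrix over $\CC((t))$. In case (i) the rank of this
matrix is $r$ in untwisted type $A$ and $2r$ in the other types. In case (ii) it
is at least this number, and $r$ is maximal. In particular, $\rank x$ is
invariant under inner automorphisms, so on $X_{iso}$ it agrees with the rank used
in~\cite{G}, 7.1.1.

\subsection{}\label{reduction}
Let $\supp x=S$ be an iso-set. By (I1) there is $h'\in\cH$ with $S(h')=0$. Since
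$x$ has $h'$-degree zero, $\DS_x(\hg)$ is the completion of $\fg_x$. Thus, for
any non-degenerate $x\in X(\hg)$, the pair $(\DS_x(\hg),\DS_x(N))$ is isomorphic
to the pair given by an element supported on an iso-set, naturally in
$N\in\CO^{inf}(\fg)$. We will always make this identification.

For instance, the elements $y+yt$ and $y+yt+yt^2$ of~\cite{G}, 7.2, whose
algebras $\fg_x$ are not Kac--Moody, are $\hat N$-conjugate to $y$.

\section{Crossing a wall}\label{sectwall}
In this section $A$ and $B$ are adjacent alcoves. We compare the functor $\DS_x$
on the categories $\CO_A$ and $\CO_B$.

\subsection{Bounded modules}\label{bounded}
For $N,M\in\CO_A$ we write $N\preceq M$ if $[N:L]\leq[M:L]$ for all simple $L$.
For a finite family $\Lambda$ of weights (repetitions are allowed) we put
$M_A(\Lambda):=\bigoplus_{\lambda\in\Lambda}M_A(\lambda)$.

Let $C$ be a class of $\sim_A$. We denote by $\cF_A(C)$ the class of modules
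$N\in\CO_A$ such that $N\preceq M_A(\Lambda)$ for some finite family $\Lambda$ in
$C$. It contains the quotients of $M_A(\lambda)$ for $\lambda\in C$, and it is
closed under subquotients and duality. We say that a sequence
$N_j\preceq M_A(\Lambda)$ {\em tends to zero} if for each simple $L$ one has
$[N_j:L]=0$ for $j\gg0$.

\subsection{Isotropic walls}\label{oddwall}
Let the common wall be given by an isotropic root $\beta\in\Delta_A^+$. Then
$\rho_B=\rho_A+\beta$ and $\ch M_A(\lambda)=\ch M_B(\lambda)$. If
$(\mu|\beta)\neq0$, then $L_A(\mu)=L_B(\mu)$. If $(\mu|\beta)=0$, then
$L_A(\mu)=L_B(\mu+\beta)$, and $\mu$ is equivalent to $\mu\pm\beta$ for both
$\sim_A$ and $\sim_B$. Hence $\sim_A$ coincides with $\sim_B$, and
$N\preceq M_A(\Lambda)$ if and only if $N\preceq M_B(\Lambda)$.

\subsection{Non-isotropic walls}\label{evenwall}
Now let the common wall be given by an even root $\alpha\in\Delta_A^+$; either
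$\alpha$ or $\alpha/2$ is simple for $A$. Fix an interior point $h_0$ of the wall
and a non-zero $f\in\fg_{-\alpha}$. Since $\ad f$ is locally nilpotent, each
module $N$ has a localization $N_f$ at $f$. We define $\Gamma N$ and $TN$ by the
exact sequence
\begin{equation}\label{four}
0\to\Gamma N\to N\to N_f\to TN\to0.
\end{equation}
The functor $T$ is right exact.

Let $N\preceq M_A(\Lambda)$. Only finitely many $h_0$-degrees of $M_A(\Lambda)$
exceed a given bound, and each $h_0$-eigenspace has finite length in the category
$\CO$ of the subalgebra $\fsl_2(\alpha)$. The same therefore holds for $N$.
Consequently, $\dim(N_f)_\mu=\dim N_{\mu-j\alpha}$ for $j\gg0$, and
$$t(N):=\ch TN-\ch\Gamma N=\ch N_f-\ch N$$
depends only on $\ch N$, additively. If $t(N)=0$, then $\ch N$ is invariant under
multiplication by $e^\alpha$, so $N=0$.

Verma modules are free over $\CC[f]$. Thus $\Gamma M_A(\lambda)=0$, and the
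character of $TM_A(\lambda)$ is obtained from $\ch M_A(\lambda)$ by replacing the
factor $(1-e^{-\alpha})^{-1}$ with $e^\alpha(1-e^\alpha)^{-1}$. By~(\ref{rhoA}),
\begin{equation}\label{twistVerma}
t(M_A(\lambda))=\ch TM_A(\lambda)=\ch M_B(\lambda).
\end{equation}

We call $\lambda$ {\em integral} if $(\lambda-\rho_A|\alpha^\vee)\in\ZZ$. This
depends only on $\lambda+Q$. For integral $\lambda$, the usual singular vector for
$\fsl_2$ or $\osp(1|2)$ shows that $\lambda$ is equivalent to $r_\alpha\lambda$
for both $\sim_A$ and $\sim_B$. The reflection $r_\alpha$ lifts to an
automorphism of $\fg$. Twisting by it turns $M_A(\lambda)$ into
$M_B(r_\alpha\lambda)$ and does not change $\fsl_2(\alpha)$-integrable modules.

\subsubsection{}\label{twist}
\begin{prop}
\begin{enumerate}
\item[(i)] For each finite family $\Lambda$ in a class $C$ of $\sim_A$ there is a
finite family $\Lambda'$ in $C$ such that $N\preceq M_A(\Lambda)$ implies
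$\Gamma N\preceq M_B(\Lambda')$ and $TN\preceq M_B(\Lambda')$.
\item[(ii)] The relations $\sim_A$ and $\sim_B$ coincide.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may add a semisimple module to $N$ and assume that
$\ch N=\ch M_A(\Lambda)$. By~(\ref{twistVerma}),
$$\ch TN=\ch M_B(\Lambda)+\ch\Gamma N.$$
If $C$ is not integral, then $\Gamma N=0$ and we take $\Lambda'=\Lambda$. If $C$
is integral, then $r_\alpha\Lambda$ lies in $C$. The module $\Gamma N$ is
$\fsl_2(\alpha)$-integrable and $\Gamma N\preceq M_A(\Lambda)$, so
$\Gamma N\preceq M_B(r_\alpha\Lambda)$. We take
$\Lambda'=\Lambda\sqcup r_\alpha\Lambda$.

For (ii) let $L=L_A(\mu)$. The module $TL$ is a quotient of $TM_A(\mu)$. If
$\Gamma L\neq0$, then $\mu$ is integral and $\Gamma L=L=L_B(r_\alpha\mu)$. Hence
$t(L)$ involves only the characters of $L_B(\eta)$ with $\eta\sim_B\mu$.

Now write $\ch M_A(\lambda)=\ch R+\ch R'$, where $R$ is a direct sum of modules
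$L_A(\mu)$ with $\mu\not\sim_B\lambda$ and $R'$ is a direct sum of modules
$L_A(\mu)$ with $\mu\sim_B\lambda$. Then $t(R)=\ch M_B(\lambda)-t(R')$. The two
sides involve disjoint sets of simple modules of $\CO_B$, so $t(R)=0$ and $R=0$.
Thus $\sim_A$ implies $\sim_B$. The converse follows by symmetry.
\end{proof}

By~\ref{oddwall} and Proposition~\ref{twist}, the relation $\sim_A$ equals $\sim$
for every alcove $A$.

\subsubsection{Definition}
Let $x\in X(\hg)$. The point $h_0$ is {\em good for $x$} if $\supp x$ contains an
isotropic real root $\beta$ with $(\beta|\alpha)\neq0$ such that every other
$\gamma\in\supp x$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\gamma(h_0)>\beta(h_0)$;
\item[(b)] $\gamma$ is an isotropic real root orthogonal to $\alpha$ and $\beta$.
\end{enumerate}

\subsubsection{}\label{vanishing}
\begin{lem}
Let $h_0$ be good for $x$. There is a non-zero $u\in\fg_\alpha\cup\fg_{-\alpha}$
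with the following property: if $M$ is a weight module whose $h_0$-degrees are
bounded above and $u$ acts bijectively on $M$, then $\DS_x(M)=0$.
\end{lem}

\begin{proof}
Write $x=\sum x_\gamma$ and choose $y\in\fg_{-\beta}$ with
$[x_\beta,y]=h_\beta$. The operators $\ad x_\beta\ad y$ and $\ad y\ad x_\beta$
act on the line $\fg_\alpha$ with sum $(\alpha|\beta)\neq0$. Hence
$$\fg_\alpha=[x_\beta,[y,\fg_\alpha]]\quad\text{or}\quad
\fg_\alpha=[y,[x_\beta,\fg_\alpha]].$$
In the second case, applying $\tau$ gives
$\fg_{-\alpha}=[x_\beta,[y,\fg_{-\alpha}]]$. So there is a non-zero
$u\in\fg_\alpha\cup\fg_{-\alpha}$ such that $a:=[y,u]$ satisfies
$[x_\beta,a]=cu$ with $c\neq0$.

If $\gamma$ satisfies (b), then $\gamma\notin\beta+\ZZ\delta$. By (I2),
$x_\gamma$ supercommutes with $u$ and with $y$, so $[x_\gamma,a]=0$. If $\gamma$
satisfies (a), then $[x_\gamma,a]$ has $h_0$-degree $(\gamma-\beta)(h_0)>0$.
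These degrees are bounded away from zero. Thus
$$[x,a]=cu+z,$$
where $u^{-1}z$ acts locally nilpotently on $M$. Hence $[x,a]$ acts bijectively
on $M$. It commutes with $x$, so it acts bijectively on $\DS_x(M)$. It also acts
there by zero.
\end{proof}

\subsection{}\label{crossing}
\begin{cor}
Let $x\in X(\hg)$. Assume that the common wall of $A$ and $B$ is isotropic or has
an interior point which is good for $x$. For each finite family $\Lambda$ in a
class $C$ there is a finite family $\Lambda'$ in $C$ with the following property.
To each $N\preceq M_A(\Lambda)$ one can assign modules
$N',N''\preceq M_B(\Lambda')$ and an exact sequence of $\DS_x(\hg)$-modules
$$\DS_x(N')\to\DS_x(N)\to\DS_x(N'').$$
If $N$ runs through a sequence tending to zero, then so do $N'$ and $N''$.
\end{cor}

\begin{proof}
For an isotropic wall take $N'=N$ and $N''=0$. Otherwise let $u$ be as in
Lemma~\ref{vanishing} and $\Lambda'$ as in Proposition~\ref{twist}.

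If $u\in\fg_{-\alpha}$, then $\DS_x(N_f)=0$. By~(\ref{four}) and Hinich's Lemma,
$\DS_x(N/\Gamma N)\cong\DS_x(TN)$. We take $N'=\Gamma N$ and $N''=TN$.

If $u\in\fg_\alpha$, we apply~(\ref{four}) to $N^\vee$ and dualize:
$$0\to(T(N^\vee))^\vee\to((N^\vee)_f)^\vee\to N\to(\Gamma(N^\vee))^\vee\to0.$$
The element $u$ acts bijectively on the second module, so $\DS_x$ kills this
module. We take $N'=(T(N^\vee))^\vee$ and $N''=(\Gamma(N^\vee))^\vee$.

For the last assertion fix $a\in\mathbb R$. Only finitely many simple
subquotients of $M_A(\Lambda)$ have a weight of $h_0$-degree at least $a$. So the
terms of a sequence tending to zero eventually have no such weight. The
$h_0$-degrees of $N'$ and $N''$ are among those of $N$.
\end{proof}

\section{Adapted alcoves}\label{sectadapted}
In this section $x$ is an odd element whose support is an iso-set $S$.

\subsection{The algebra $\fg_x$}\label{adapted}
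Consider the open convex set
$$U_S:=\{h\in\cH\mid\gamma(h)>0\text{ for all }\gamma\in\Delta_S\cap\Delta^+\}.$$
It contains $A_0$. By (I1) it meets the subspace $\{S(h)=0\}$. A root in the span
of $S$ is orthogonal to $S$, so by (I1) it lies in $\pm S$. Hence a generic point
$h'\in U_S$ with $S(h')=0$ vanishes exactly on the roots in $\pm S$. We call such
a point {\em adapted}, and we also call adapted any alcove $A'$ whose closure
contains it.

Fix $h'$ and $A'$. Up to signs, $S$ is a part of the base of $A'$. Therefore
\begin{equation}\label{Ssimple}
\rho_{A'}\in S^\perp,\qquad Q\cap\CC S=\ZZ S,\qquad
\mu+\ZZ S\subset C\ \text{ if }\mu\in C\cap S^\perp,
\end{equation}
where $C$ is any class of $\sim$.

The sign of the $h'$-degree gives a decomposition $\fg=\fm^-\oplus\fl\oplus\fm$,
where $\fl=\fh\oplus\bigoplus_{\beta\in\pm S}\fg_\beta$ contains $x$. Applying
$\DS_x$ we get a triangular decomposition
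$$\fg_x=\fn_x^-\oplus\fh_x\oplus\fn_x,\qquad
\fh_x=\{h\in\fh\mid S(h)=0\}\Big/\sum_{\beta\in S}\CC h_\beta .$$
Thus $\fh_x^*=S^\perp/\CC S$. We write $\ol\mu$ for the image of
$\mu\in S^\perp$. The weights of $\fg_x$ are images of elements of
$(\Delta\cup\{0\})\cap S^\perp$, so the decomposition does not depend on $h'$.
The real roots of $\fg_x$ are the $\ol\gamma$ with $\gamma\in\Delta_S$. We set
$$\rho_x:=\ol{\rho_{A'}},$$
and we denote by $M_x(\nu)$ and $L_x(\nu)$ the Verma module and the simple module
over $\fg_x$ of highest weight $\nu-\rho_x$.

\subsubsection{}\label{rhox}
\begin{lem}
The weight $\rho_x$ does not depend on $h'$ and $A'$. It is a Weyl vector for
$\fg_x$: one has $2(\rho_x|\ol\alpha)=(\alpha|\alpha)$ for each real simple root
$\ol\alpha$.
\end{lem}

\begin{proof}
Let $h'',A''$ be another choice, and let $F$ be the sum of the spaces
$\fg_\gamma$ with $\gamma(h')>0>\gamma(h'')$. Modulo $\ZZ S$, the difference
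$\rho_{A'}-\rho_{A''}$ is the sum of $(-1)^{p(\gamma)}\gamma$ over the weights of
$F$. The $\fl$-module $F$ is finite-dimensional and has no weights in $S^\perp$.
So each of its composition factors has supercharacter
$\pm e^\mu\prod_{\beta\in S'}(1-e^{-\beta})$ with
$\emptyset\neq S'\subset\pm S$. Hence the sum lies in $\ZZ S$.

A real simple root of $\fg_x$ is given by an indivisible $\alpha\in\Delta_S$
defining a wall of $U_S$. By (I1) this wall contains a point at which the only
vanishing roots are $\pm S$ and the multiples of $\alpha$. Choose $h'$ close to
this point. Then $\alpha$ is simple for $A'$, and the formula follows.
\end{proof}

\subsection{Induced modules}
Put $\fp:=\fl\oplus\fm$. For a finite-dimensional weight $\fp$-module $E$ let
$I(E):=\cU(\fg)\otimes_{\cU(\fp)}E$. As an $\fl$-module this is
$\cU(\fm^-)\otimes E$. By~\ref{DSfacts}, the natural map
\begin{equation}\label{induced}
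\cU(\fg_x)\otimes_{\cU(\fh_x+\fn_x)}\DS_x(E)\to\DS_x(I(E))
\end{equation}
is an isomorphism (this is the argument of~\cite{G}, 7.3.1).

Let $V(\mu)$ be the simple $\fl$-module of highest weight $\mu-\rho_{A'}$, with
the zero action of $\fm$. If $\mu\in S^\perp$, it is one-dimensional. Otherwise
some $h_\beta\in[x,\fl]$ acts on it by a non-zero scalar, and
$\DS_x(V(\mu))=0$. Thus
\begin{equation}\label{DSVerma}
\DS_x(I(V(\mu)))=\begin{cases}M_x(\ol\mu)&\text{if }\mu\in S^\perp,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The module $I(V(\mu))$ is a quotient of $M_{A'}(\mu)$. Hence, for each class $C$,
the summand $I(E)^C$ has a finite filtration with factors $I(V(\mu))$,
$\mu\in C$.

\subsubsection{}\label{linkage}
\begin{lem}
Let $\mu\in C\cap S^\perp$. Every simple subquotient of $M_x(\ol\mu)$ is of the
form $L_x(\ol\eta)$ with $\eta\in C\cap S^\perp$.
\end{lem}

\begin{proof}
A simple subquotient can be written as $L_x(\ol\eta)$ with
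$\eta\in(\mu+Q)\cap S^\perp$. Let $D$ be the class of $\eta$. We will show that
$D=C$. Put $a:=(\mu-\eta)(h')$ and
$$E:=\bigl(\cU(\fm)/\cU(\fm)_{>a}\bigr)\otimes V(\eta),\qquad Y:=I(E)^D,\qquad
P:=\DS_x(Y).$$
Here the subscript refers to the $h'$-degree, $\fm$ acts by left multiplication,
and $\fl$ acts on $\cU(\fm)$ by the adjoint action.

One has $\DS_x(E)=(\cU(\fn_x)/\cU(\fn_x)_{>a})\otimes\DS_x(V(\eta))$. Consider the
category of weight $\fg_x$-modules whose $h'$-degrees do not exceed the degree of
$\ol\mu-\rho_x$. By~(\ref{induced}), on this category the functor
$\Hom_{\fg_x}(\DS_x(I(E)),-)$ takes the weight space of weight $\ol\eta-\rho_x$.
So $\DS_x(I(E))$ and its direct summand $P$ are projective in this category. The
surjection $I(E)\to I(V(\eta))$ factors through $Y$ and remains surjective after
applying $\DS_x$. Therefore $P$ maps onto $L_x(\ol\eta)$.

Let $\nabla$ be the sum of the weight spaces of the $\fg_x$-module coinduced from
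the one-dimensional $(\fh_x+\fn_x^-)$-module of weight $\ol\mu-\rho_x$. The
invariant form makes $\fn_x$ and $\fn_x^-$ dual to each other, so
$\ch\nabla=\ch M_x(\ol\mu)$. Hence $L_x(\ol\eta)$ is a subquotient of $\nabla$,
and there is a non-zero homomorphism $P\to\nabla$. By Frobenius reciprocity,
$\ol\mu-\rho_x$ is a weight of $P/\fn_x^-P$.

For any $\fg$-module $Z$ there is a natural map
$$\DS_x(Z)/\fn_x^-\DS_x(Z)\to\DS_x(Z/\fm^-Z).$$
By~(\ref{induced}) it is bijective for $Z=I(E)$, and hence for the summand $Z=Y$.
The composition factors of the $\fl$-module $Y/\fm^-Y$ are of the form $V(\mu')$
with $\mu'\in D$. We conclude that $\ol\mu=\ol{\mu'}$ for some
$\mu'\in D\cap S^\perp$. Since $\mu-\mu'\in Q$, formula~(\ref{Ssimple}) gives
$\mu\in D$.
\end{proof}

\subsection{}\label{property}
For a weight module $Z$ over $\fg$ or $\fg_x$, let $Z_{\geq a}$ be the sum of the
weight spaces of $h'$-degree at least $a$. For an alcove $A$ and a class $C$
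consider the following statements.
\begin{enumerate}
\item[(P1)] For $N\in\cF_A(C)$ and $a\in\mathbb R$ one has
$\dim\DS_x(N)_{\geq a}<\infty$.
\item[(P2)] Let $\Lambda$ be a finite family in $C$ and $a\in\mathbb R$. If
$N_j\preceq M_A(\Lambda)$ tends to zero, then $\DS_x(N_j)_{\geq a}=0$ for
$j\gg0$.
\item[(P3)] The simple subquotients of the modules $\DS_x(N)$, $N\in\cF_A(C)$,
are exactly the modules $L_x(\ol\mu)$ with $\mu\in C\cap S^\perp$.
\end{enumerate}

\subsubsection{}\label{base}
\begin{prop}
The statements {\em (P1)--(P3)} hold for $A=A'$.
\end{prop}

\begin{proof}
The space $M_{A'}(\Lambda)_{\geq a}$ is finite-dimensional, because the roots of
$\fl$ are odd. This gives (P1) and (P2).

If $\mu\in C\cap S^\perp$, then $I(V(\mu))\in\cF_{A'}(C)$, and
by~(\ref{DSVerma}) its image under $\DS_x$ has the quotient $L_x(\ol\mu)$.

Conversely, let $N\in\cF_{A'}(C)$ and let $L'$ be a simple subquotient of
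$\DS_x(N)$. Choose $v\in N$ with $xv=0$ whose class generates a submodule mapping
onto $L'$. The vector $v$ lies in a finite-dimensional $\fp$-submodule $E$ of
$N$. The map $I(E)\to N$ factors through $I(E)^C$, so $L'$ is a subquotient of
$\DS_x(I(E)^C)$. By Hinich's Lemma and~(\ref{DSVerma}), $L'$ is a subquotient of
$M_x(\ol\mu)$ for some $\mu\in C\cap S^\perp$. It remains to apply
Lemma~\ref{linkage}.
\end{proof}

\subsubsection{}\label{allalcoves}
\begin{cor}
The statements {\em (P1)--(P3)} hold for every alcove $A\subset U_S$.
\end{cor}

\begin{proof}
Since $U_S$ is convex, $A$ is joined to $A'$ by a chain of adjacent alcoves in
$U_S$. Consider a non-isotropic wall between two consecutive alcoves, given by an
even root $\alpha$. Then $\alpha\notin\Delta_S$, so $(\alpha|S)\neq0$.

The differences of distinct elements of $S$ are non-zero and isotropic, so they
are not proportional to $\alpha$. Hence a generic point $h_0$ of the wall takes
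distinct values on $S$. Among the roots of $S$ which are not orthogonal to
$\alpha$, let $\beta$ have the least $h_0$-degree. This root shows that $h_0$ is
good for $x$.

Thus Corollary~\ref{crossing} applies to each consecutive pair, in both
directions. It shows that (P1) and (P2) pass from each alcove to its neighbour,
and that the set of simple subquotients in (P3) is the same for both.
\end{proof}

\section{$\DS$-functor on blocks}\label{sectmain}
We retain the notation of~\ref{adapted}. By~\ref{reduction}, the following
theorem describes $\DS_x$ for all non-degenerate $x\in X(\hg)$. If $\fg$ is not
special, this covers every $x\in X(\fg)$.

\subsection{}\label{main}
\begin{thm}
Let $x$ be an odd element whose support is an iso-set $S$.
\begin{enumerate}
\item[(i)] Let $C$ be a class of $\sim$ and $\nu\in\fh_x^*$. The module
$L_{\fg_x}(\nu-\rho_x)$ is a subquotient of $\DS_x(L(\lambda-\rho))$ for some
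$\lambda\in C$ if and only if $\nu=\ol\mu$ for some $\mu\in C\cap S^\perp$.
\item[(ii)] If $N\in\CO(\fg)$, then $\DS_x(N)$ has finite-dimensional weight
spaces. For each simple highest weight $\fg_x$-module $L'$ one has
$$\sum_{L}[N:L]\cdot[\DS_x(L):L']\ \in\ [\DS_x(N):L']+2\NN.$$
\item[(iii)] If $N\in\CO^{inf}(\fg)$, then $\DS_x(N)\in\CO^{inf}(\fg_x)$. Each
simple subquotient of $\DS_x(N)$ occurs in $\DS_x(L)$ for some simple subquotient
$L$ of $N$.
\end{enumerate}
\end{thm}

For $x$ supported on $\pm\Sigma$, part (ii) is contained in~\cite{G}, 8.3.

\begin{proof}
We use Corollary~\ref{allalcoves} for $A=A_0$. Let $N\preceq M_{A_0}(\Lambda)$,
where $\Lambda$ is a finite family in a class $C$. By (P1) the module $\DS_x(N)$
lies in $\CO^{inf}(\fg_x)$ and has finite-dimensional weight spaces. Its
multiplicities are defined by local composition series, as in~\cite{G}, 8.4.3.

Fix $L'$. The module $M_{A_0}(\Lambda)$ has countably many simple subquotients.
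So (P2) gives a finite set $F$ of simple modules such that
$[\DS_x(N_1):L']=0$ whenever $N_1\preceq M_{A_0}(\Lambda)$ has no subquotient in
$F$. Take a finite filtration of $N$ in which each factor is simple or has no
subquotient in $F$. The factors of the second kind and their simple subquotients
contribute nothing to $L'$. Hinich's Lemma now gives the formula in (ii) for $N$.

In particular, each simple subquotient of $\DS_x(N)$ occurs in $\DS_x(L)$ for a
simple subquotient $L$ of $N$. Together with (P3) this proves (i).

A module in $\CO(\fg)$ has a finite filtration by highest weight modules, so (ii)
follows by Hinich's Lemma. A module in $\CO^{inf}(\fg)$ is the direct limit of
its finitely generated submodules, and (iii) follows.
\end{proof}

\subsection{Atypicality and cores}
We recall the definitions from~\cite{G}, 4.3 and 4.11. The number $\atyp\lambda$
is the common cardinality of the maximal iso-sets orthogonal to $\lambda$. The
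core is defined for $\fgl(m|n)^{(1)}$, for $\osp(M|2n)^{(1)}$ and for the twisted
algebras. One considers the numbers $(\lambda|\varepsilon_i)$ and
$(\lambda|\delta_j)$ modulo $\ell(\lambda|\delta)\ZZ$, and also up to sign unless
$\fg=\fgl(m|n)^{(1)}$. Then $\Core(\lambda)$ is what remains of these two
multisets after cancelling their common elements.

Both $\atyp$ and $\Core$ are constant on the classes of $\sim$ (\cite{G}, 4.10
and 4.11.9). The atypicality and the core of $L(\lambda-\rho)$ are those of
$\lambda$. For $\fg_x$ we use the Weyl vector $\rho_x$.

\subsubsection{}\label{cores}
\begin{cor}
Let $x\in X(\hg)$ be non-degenerate. Assume that the simple subquotients of
$N\in\CO^{inf}(\fg)$ lie in the block of $L(\lambda-\rho)$, and let $L'$ be a
simple subquotient of $\DS_x(N)$. Then
$$\atyp L'=\atyp\lambda-\rank x,$$
and $\Core(L')=\Core(\lambda)$ whenever the cores are defined.
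\end{cor}

\begin{proof}
We may assume that $\supp x=S$ is an iso-set. By Theorem~\ref{main},
$L'=L_x(\ol\mu)$ with $\mu\sim\lambda$ and $\mu\in S^\perp$. The iso-sets
containing $S$ are the sets $S\cup S'$, where $S'\subset\Delta_S$ is an iso-set.
Hence $\atyp\ol\mu=\atyp\mu-|S|$. For $\beta\in S$, the condition
$(\mu|\beta)=0$ means that the two coordinates involved in $\beta$ cancel in
$\Core(\mu)$. The other coordinates are those of $\ol\mu$.
\end{proof}

\subsubsection{Normalization}
In~\cite{G} the Weyl vector is normalized so that its coordinates are those of
the Weyl vector of the finite part. Assume that $\rho$ is normalized in this way.
Then so is $\rho_x$, except for a common shift of the coordinates in the case of
$\fgl(m|n)^{(1)}$.

Indeed, write the roots of $S$ as $\pm(\xi_i-\eta_i+n_i\delta)$, where $\pm\xi_i$
is some $\varepsilon_a$ and $\pm\eta_i$ is some $\delta_b$. Let $\zeta$ be a
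coordinate not involved in $S$. Start from a point of $A_0$ at which all
coordinates are small, and move each $\eta_i$ until its value equals that of
$\xi_i$. Now the contributions of $\xi_i$ and $\eta_i$ to $(\rho_A|\zeta)$
cancel, so $(\rho_A|\zeta)$ has the normalized value for $\fg_x$.

Next increase the value of $\eta_i$ by $n_i$, reaching an adapted point. By
(\ref{rhoA}), the roots $\eta_i-\zeta+j\delta$ which change sign add $n_i/\ell$
to $(\rho_A|\zeta)$. Unless $\fg=\fgl(m|n)^{(1)}$, the roots
$\eta_i+\zeta+j\delta$ add $-n_i/\ell$. Thus the shift is $\sum_i n_i$ for
$\fgl(m|n)^{(1)}$ and zero in the other cases. It vanishes whenever $S$ lies in
the finite part. In all cases $(\rho_x|\ol\delta)=(\rho|\delta)$.

\subsection{Degenerate elements}
Let $\fg$ be special and let $x$ be degenerate. Then $\rank x=\defect\fg$ and
$\Delta_S=\emptyset$, and the blocks of maximal atypicality have empty core. So
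the statement of Corollary~\ref{cores} reduces to the following one.

\subsubsection{}\label{degenerate}
\begin{prop}
Let $x\in X(\hg)$ be degenerate and $N\in\CO^{inf}(\fg)$. If $\DS_x(N)\neq0$,
then $N$ has a simple subquotient of atypicality $\rank x$.
\end{prop}

\begin{proof}
We may assume that $x=x_1+\dots+x_r+x'$ is as in Theorem~\ref{normal}~(ii). Let
$x_S$ be the sum of the lowest terms of the $x_i$. It is enough to show that
$\DS_x$ kills $\cF_{A_0}(C)$ for each class $C$ with $C\cap S^\perp=\emptyset$.
Since $U_S=\cH$, Corollary~\ref{allalcoves} shows that $\DS_{x_S}$ kills
$\cF_A(C)$ for every alcove $A$.

Let $h$ be the point used in Section~\ref{sectnormal}. For small $\epsilon>0$
consider the convex set
$$U:=\{h_0\in\cH\mid\beta_i(h_0)<\beta_i(h)+\epsilon\text{ for all }i\}.$$
At each point of $U$, the root $\beta_i$ has smaller degree than the other roots
in $\supp x_i$ and than all roots in $\supp x'$. No even real root is orthogonal
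to $S$. So, as in the proof of Corollary~\ref{allalcoves}, a generic point of $U$
on a non-isotropic wall is good for $x$.

By (I1) there is $h^*\in U$ with $\beta_i(h^*)=\beta_1(h)$ for all $i$. Join $h$
by a generic segment to a point close to $h^*$, lying in an alcove $A^*$ whose
closure contains $h^*$. By Corollary~\ref{crossing}, it suffices to show that
$\DS_x(N)=0$ for $N\in\cF_{A^*}(C)$.

For the $h^*$-degree, $x_S$ is homogeneous and $x-x_S$ has higher degrees. Let
$v\neq0$ satisfy $xv=0$, and let $v_0$ be the component of $v$ of least
$h^*$-degree. Then $x_Sv_0=0$, so $v_0=x_Sw$ for a homogeneous $w$. All
components of $v-xw$ have degrees greater than that of $v_0$. Only finitely many
$h^*$-degrees of $N$ exceed a given bound, so after finitely many steps we obtain
$v\in xN$.
\end{proof}

\subsection{Depth}
By~\cite{G}, 3.1, the depth of a module $N$ is the largest value of
$\rank x_1+\dots+\rank x_s$ such that $\DS_{x_s}\cdots\DS_{x_1}(N)\neq0$. Here
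each $x_i$ lies in the set $X_{iso}$ of the algebra obtained at the previous
step. The depth of a block is the largest depth of its modules.

\subsubsection{}\label{depth}
\begin{cor}
If $\fg$ is not special, then $\depth\mathcal B=\atyp\mathcal B$ for each block
$\mathcal B$ of $\CO(\fg)$.
\end{cor}

\begin{proof}
Let $L(\lambda-\rho)\in\mathcal B$, and let $S$ be a maximal iso-set orthogonal
to $\lambda$. By Theorem~\ref{main}~(i), $\DS_x$ does not kill $\mathcal B$ if
$\supp x=S$. Hence $\depth\mathcal B\geq\atyp\mathcal B$.

Inner automorphisms extend to $\hg$. So for $x\in X_{iso}$ the algebra
$\DS_x(\hg)$ is the completion of $\fg_x$, and a chain $x_1,\dots,x_s$ as above
is a chain of square-zero elements in the completed algebras. Its ranks are the
same, being computed from the ranks of matrices. We bound the total rank of any
chain in the completed algebras by induction on the defect.

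Let $N\in\CO^{inf}(\fg)$ have all simple subquotients of atypicality $a$. By
Theorem~\ref{main} and Corollary~\ref{cores}, $\DS_{x_1}(N)$ lies in
$\CO^{inf}(\fg')$ and its simple subquotients have atypicality $a-\rank x_1$.
Here $\fg'$ is a Lie algebra, or it belongs to the same series as $\fg$ and is
not special (\cite{G}, 7.1.1). If $\fg'$ has an isotropic real root, we apply the
induction hypothesis. Otherwise the chain stops, because the lowest term of any
non-zero odd element has a non-zero square. Thus the total rank is at most $a$.
\end{proof}

\subsection{Example}\label{example}
In Theorem~\ref{main}~(ii) one cannot conclude that $\DS_x(N)$ is finitely
generated. Take $\fg=\osp(4|2)^{(1)}$ and let $V=\CC^{4|2}$ be the natural
representation. The sum $N$ of the even exterior powers of the superspace
$V\otimes t^{-1/2}\CC[t^{-1}]$ is the simple vacuum module of level one
(\cite{KW}, Section~7).

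Let $x\in\osp(4|2)$ be an isotropic root vector. Then $\fg_x=\osp(2|0)^{(1)}$,
and $\DS_x(N)$ is given by the same construction applied to
$\DS_x(V)=\CC^{2|0}$. The central subalgebra $\mathfrak{so}_2\subset\fg_x$ has
infinitely many weights on this module. Hence $\DS_x(N)\notin\CO(\fg_x)$, and the
image of this simple module meets infinitely many blocks.

\end{document}
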